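\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1.} {\em #2}}

\begin{document}

\title[Folding Nash manifolds in one step]{Folding a Nash manifold onto\\
a Nash manifold with corners in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone and Fernando proved that a closed Nash manifold with divisorial corners $\Qq\subset\R^n$ can be obtained by folding a Nash manifold of the same dimension along a normal-crossings divisor. We give a short proof of their theorem. The equations $t_i^2=h_i(x)$ of the Nash double of $\Qq$ are perturbed to $t_i^2+2\veps(x)t_i=h_i(x)$, and the perturbed manifold is projected orthogonally onto the double. By symmetry, the projection preserves the sign of every $t_i$. This gives a formula for the folding map and treats all the boundary components at once, without collars, gluing or relative approximation of maps.
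\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Several constructions of semialgebraic geometry pass through Nash manifolds with boundary or with corners, for instance: (1) the compactification of Nash manifolds \cite[Ch.VI]{sh}, (2) the description of the Nash images of Euclidean spaces \cite{fe}, and (3) the uniformization of closed semialgebraic sets \cite{cf2}. The folding theorem of Carbone and Fernando \cite[Thm.1.1]{cf} (see also \cite[Ch.5]{ca}) reduces questions about manifolds with corners to questions about manifolds without boundary. The aim of this article is to give a simpler proof of that theorem. We first fix the vocabulary.

\subsection{Semialgebraic setting}
A {\em Nash manifold} (resp. {\em with corners}) is a semialgebraic ${\mathcal C}^\infty$ submanifold (resp. with corners) of some $\R^n$. A {\em Nash map} between Nash manifolds is a semialgebraic ${\mathcal C}^\infty$ map, and we use the same name for its restrictions to semialgebraic subsets. Nash manifolds and Nash maps are analytic. The symbol $\cl(\cdot)$ always stands for the closure in the ambient Euclidean space, whereas $\partial\Qq$ and $\Int(\Qq):=\Qq\setminus\partial\Qq$ are the boundary and the interior of a manifold with corners $\Qq$.

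The {\em Nash subsets} of a Nash manifold $M$ are the zero sets of the Nash functions on $M$. The least one containing a given set is the {\em Nash closure} of that set. A Nash subset is a {\em Nash normal-crossings divisor} if its irreducible components form a transversal family of Nash submanifolds of codimension $1$.

Each Nash manifold with corners $\Qq$ has a {\em Nash envelope} $M$, as we recall in \S\ref{envelope}. One says that $\Qq$ has {\em divisorial corners} if the Nash closure of $\partial\Qq$ in some Nash envelope is a Nash normal-crossings divisor. This is a standing hypothesis in \cite[Assumption 2.12]{cf}, and we make it explicit in the statement.

\subsection{The folding theorem}
In the following result the function $\eta$ expresses closeness to the identity in Whitney's ${\mathcal S}^0$ topology.

\begin{thm}[Folding Nash manifolds, {\cite[Thm.1.1]{cf}}]\label{fold}
Let $\Qq\subset\R^n$ be a Nash manifold with divisorial corners of dimension $d$, closed in $\R^n$, and let $\eta:\Qq\to(0,+\infty)$ be continuous and semialgebraic. One can find:
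\begin{itemize}
\item[(i)] A Nash manifold $M\subset\R^n$ of dimension $d$ in which $\Qq$ is a closed subset.
\item[(ii)] A Nash normal-crossings divisor $Y$ of $M$, equal to the Nash closure of $\partial\Qq$, with $\Qq\cap Y=\partial\Qq$.
\item[(iii)] An open semialgebraic subset $W$ of $M$ with $\Qq\subset W\subset\cl(W)\subset M$ and a proper Nash map $f:\cl(W)\to\Qq$ that restricts to a semialgebraic homeomorphism of $\Qq$ onto itself and to a Nash diffeomorphism of $\Int(\Qq)$ onto itself, and satisfies $\|f(x)-x\|<\eta(x)$ for $x\in\Qq$.
\end{itemize}
Moreover, every $x\in\partial\Qq$ has open semialgebraic neighborhoods $U\subset W$ and $V\subset M$ with Nash diffeomorphisms $\varphi:U\to\R^d$ and $\psi:V\to\R^d$ such that $f(U)\subset V$ and, for some $1\leq s\leq d$,
$$
(\psi\circ f\circ\varphi^{-1})(y)=\theta_s(y):=(y_1^2,\ldots,y_s^2,y_{s+1},\ldots,y_d)\quad\text{for all $y\in\R^d$.}
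$$
\end{thm}

Items (i) and (ii) hold by the definition of divisorial corners, so the problem is to construct $f$. Write $\Qq=\{h_1\geq0,\ldots,h_\ell\geq0\}$, with one Nash function for each irreducible component of $Y$. Let $D:=\{t_1^2=h_1(x),\ldots,t_\ell^2=h_\ell(x)\}$ be the Nash double of $\Qq$, let $r$ be the nearest point retraction onto $D$ and put $\pi(x,t):=x$. We show that the map
\begin{equation}\label{formula}
f(x):=(\pi\circ r)\Big(x,\sqrt{h_1(x)+\veps(x)^2}-\veps(x),\ldots,\sqrt{h_\ell(x)+\veps(x)^2}-\veps(x)\Big)
\end{equation}
has all the properties above for a suitable function of the form $\veps(x)=c_0(1+\|x\|^2)^{-p}$.

\subsection{Earlier work}
The proof in \cite{cf} folds one component of $Y$ at a time. Each fold needs Nash retractions and collars compatible with $Y$, a gluing of $t$ with $\sqrt{t}$ of high differentiability class, and the approximation theorems for maps between Nash sets with monomial singularities of \cite{bfr}. One must then control how each fold acts on the other components and find the local form of the composition. All these steps are replaced here by Lemma \ref{signs}, which says that $r$ is automatically compatible with the divisor, and by the covering argument of Proposition \ref{stable}. We refer throughout to the January 2026 version of \cite{cf}, and none of its results is used in our proofs.

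Several ingredients have precedents. The Nash double was studied by Shiota \cite[Ch.VI]{sh} and Fernando \cite[\S4.B]{fe} for manifolds with boundary. Its version for corners and its square root charts are due to Carbone and Fernando \cite[\S4]{cf}, as is the idea of folding by embedding into a double and then projecting. Lemma \ref{equations} is a variant of \cite[Lem.2.13, Cor.2.14]{cf} and \cite[Lem.4.3]{fe}. We give it a shorter proof, which keeps from \cite{cf} the device of adding a large multiple of a square. For simple polytopes, a smooth counterpart of Remark \ref{double} is obtained by means of collars in \cite[Prop.3.5]{ee}. Projecting a nearby manifold along normals (as in \cite{n}) and the invariance of that projection under isometries are classical. Our contribution is to apply them to the perturbation that underlies \eqref{formula}.

\subsection{Structure of the article}
Section \ref{s2} lists the results that we quote and constructs the functions $h_i$. In Section \ref{s3} we compare the Nash double with its perturbation, and in Section \ref{s4} we deduce Theorem \ref{fold}.

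\section{Preliminaries}\label{s2}

\subsection{Four classical results}
Apart from the Tarski--Seidenberg theorem and elementary differential topology, we need the following textbook facts.
\begin{itemize}
\item[(F1)] {\em Polynomial growth} \cite[Prop.2.6.2]{bcr}. A continuous semialgebraic function on a closed semialgebraic subset of $\R^n$ is bounded in absolute value by $c(1+\|x\|^2)^p$ for some $c>0$ and some integer $p\geq0$.
\item[(F2)] {\em Tietze's theorem} \cite[Prop.2.6.9]{bcr}. Such a function has a continuous semialgebraic extension to $\R^n$.
\item[(F3)] {\em Tubular neighborhoods} \cite[Cor.8.9.5]{bcr}. A Nash manifold $X\subset\R^m$ has an open semialgebraic neighborhood $T\subset\R^m$ and a Nash retraction $r:T\to X$ such that $r(z)$ is the unique point of $X$ nearest to $z$. In particular, $z-r(z)$ is orthogonal to $T_{r(z)}X$.
\item[(F4)] {\em Efroymson's extension theorem} \cite{ef}, \cite[Thm.8.9.12]{bcr}. Let $q$ be a Nash function on a Nash manifold $X$ and let $g$ be a Nash function on an open semialgebraic neighborhood of $\{q=0\}$. There is a Nash function $G$ on $X$ such that, near $\{q=0\}$, the difference $G-g$ is the product of $q$ and a Nash function.
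\end{itemize}

\subsection{Nash envelopes}\label{envelope}
By \cite[Thm.1.11]{fgr}, a Nash manifold with corners $\Qq\subset\R^n$ of dimension $d$ is a closed subset of a Nash manifold $M\subset\R^n$ of dimension $d$, called a {\em Nash envelope}, such that:
\begin{itemize}
\item[(E1)] The Nash closure $Y$ of $\partial\Qq$ in $M$ is locally a normal-crossings divisor, and $\Qq\cap Y=\partial\Qq$.
\item[(E2)] At each point of $\partial\Qq$, the germ of $Y$ is the analytic closure of the germ of $\partial\Qq$.
\item[(E3)] There is a finite covering ${\mathcal A}$ of $M$ by open semialgebraic sets $A$, each with a Nash diffeomorphism $u=(u_1,\ldots,u_d):A\to\R^d$, such that $A\cap\Qq=\{u_1\geq0,\ldots,u_k\geq0\}$ for some $k\geq1$ whenever $A$ meets $\partial\Qq$.
\end{itemize}

From now on $\Qq$ is as in Theorem \ref{fold}, and we fix a Nash envelope $M$ in which $Y$ is a Nash normal-crossings divisor, with irreducible components $Y_1,\ldots,Y_\ell$.

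Suppose that $A\in{\mathcal A}$ meets $\partial\Qq$. By the identity principle, each hyperplane $\{u_j=0\}$ with $j\leq k$ lies in some $Y_i$. No two of them lie in the same $Y_i$, because $Y_i$ is a smooth hypersurface. When working in $A$, we therefore number the components so that $\{u_j=0\}\subset Y_j$ for $j\leq k$. By (E2), $Y$ has no further branches at the points of $A\cap\partial\Qq$. Thus, for $y\in A\cap\Qq$,
\begin{equation}\label{labels}
y\in Y_i\quad\Longleftrightarrow\quad i\leq k\ \text{ and }\ u_i(y)=0,
\end{equation}
and in that case $Y_i=\{u_i=0\}$ near $y$.

\subsection{Nash equations for the boundary}
We obtain the equations by extending signed distance functions.

\begin{lem}[Boundary equations]\label{equations}
There are an open semialgebraic neighborhood $N\subset M$ of $\Qq$ and Nash functions $h_1,\ldots,h_\ell:N\to\R$ such that:
\begin{itemize}
\item[(i)] Near each point of $\Qq\cap Y_i$, in any chart as above, $h_i$ is the product of $u_i$ and a strictly positive smooth function.
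\item[(ii)] $h_i>0$ on $\Qq\setminus Y_i$.
\item[(iii)] $\Qq=\{x\in N:\ h_1(x)\geq0,\ldots,h_\ell(x)\geq0\}$.
\end{itemize}
In particular, $\Int(\Qq)=\{h_1>0,\ldots,h_\ell>0\}$, and the $h_i$ that vanish at a point of $\Qq$ have linearly independent differentials there.
\end{lem}
\begin{proof}
We fix the index $i$ in the first two steps.

\step{1}{A signed distance.}
For $y\in\Qq\cap Y_i$, let $\nu_0(y)\in T_yM$ be the unit normal to $Y_i$ pointing to the side on which $\Qq$ lies near $y$. In each chart it is the normalized gradient of $u_i$, so $\nu_0$ is continuous and semialgebraic. Extend it by (F2) to a map $\nu_0:Y_i\to\R^n$. Let $Z\supset\Qq\cap Y_i$ be the open semialgebraic subset of $Y_i$ on which the orthogonal projection of $\nu_0(y)$ to the line $T_yM\cap(T_yY_i)^\perp$ is non-zero, and let $\nu(y)$ be that projection, normalized. A continuous unit normal field of a smooth hypersurface is smooth, so $\nu$ is Nash on $Z$. Let $\rho$ be the retraction onto $Z$ given by (F3). The Nash function
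$$
g(x):=\langle x-\rho(x),\nu(\rho(x))\rangle
$$
is defined on an open semialgebraic neighborhood of $Z$, vanishes on $Z$ and satisfies $d_yg(\nu(y))=1$ for $y\in Z$.

\step{2}{A global equation.}
The set $N_i:=M\setminus(Y_i\setminus Z)$ is an open semialgebraic neighborhood of $\Qq$. Choose a Nash function $q$ on $M$ with zero set $Y_i$. Its zero set in $N_i$ is $Z$. By (F4) applied to $q^2$, there is a Nash function $G$ on $N_i$ that differs from $g$ near $Z$ by a multiple of $q^2$. Hence $G|_Z=0$ and $d_yG(\nu(y))=1$ for $y\in Z$, so $G$ satisfies (i). The same is true of $G+Pq^2$ for every polynomial $P$.

As $G$ satisfies (i), the set $F:=\{x\in\Qq\setminus Y_i:\ G(x)\leq0\}$ does not accumulate at any point of $\Qq\cap Y_i$, so it is closed in $\R^n$. By (F1) there is an everywhere positive polynomial $P$ such that $P>|G|/q^2$ on $F$. Then $h_i:=G+Pq^2$ satisfies (i) and (ii).

\step{3}{Choice of $N$.}
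Put $N_0:=\bigcap_iN_i$. By (i) and (ii), the closed subset $S:=\{h_1\geq0,\ldots,h_\ell\geq0\}$ of $N_0$ contains $\Qq$ and coincides with $\Qq$ near each point of $\Qq$. Thus $S\setminus\Qq$ is closed in $N_0$, and $N:=N_0\setminus(S\setminus\Qq)$ satisfies (iii).
\end{proof}

We also fix a semialgebraic set $C\subset N$ that is closed in $\R^n$ and whose interior $C^\circ$ in $M$ contains $\Qq$. If $N$ is closed, take $C:=N$. Otherwise $\cl(N)\setminus N$ is a non-empty closed set disjoint from the closed set $\Qq$, and we take
$$
C:=\{x\in\cl(N):\ \dist(x,\Qq)\leq\dist(x,\cl(N)\setminus N)\}.
$$

\section{The Nash double and its perturbation}\label{s3}

Write $t:=(t_1,\ldots,t_\ell)$ and $\pi(x,t):=x$. The {\em Nash double} of $\Qq$ is
$$
D:=\{(x,t)\in N\times\R^\ell:\ t_i^2=h_i(x)\text{ for all $i$}\},
$$
and $\pi(D)=\Qq$ by Lemma \ref{equations}(iii). At a point $(x,t)\in D$ the linear forms $2t_iw_i-d_xh_i(v)$ on $T_xM\times\R^\ell$ are independent. Indeed, a linear relation can only involve indices with $t_i=0$, and the corresponding $d_xh_i$ are independent. Hence $D\subset\R^{n+\ell}$ is a Nash manifold of dimension $d$, and
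\begin{equation}\label{tangent}
T_{(x,t)}D=\{(v,w)\in T_xM\times\R^\ell:\ 2t_iw_i=d_xh_i(v)\text{ for all $i$}\}.
\end{equation}
Let $r:T\to D$ be the nearest point retraction given by (F3).

\subsection{Symmetry of the retraction}
The double is invariant under each reflection $t_i\mapsto-t_i$. This has the following consequence, in which the possible signs are $+$, $-$ and $0$.

\begin{lem}[Preservation of signs]\label{signs}
If $z=(x,t)\in T$ and $r(z)=(x',t')$, then $t_i$ and $t_i'$ have the same sign for every $i$.
\end{lem}
\begin{proof}
If $t_i'=0$, the direction of the $t_i$-axis is tangent to $D$ at $r(z)$ by \eqref{tangent}. It is therefore orthogonal to $z-r(z)$, so $t_i=0$. If $t_i'\neq0$, changing $t_i'$ to $-t_i'$ gives a point $z''\in D$ different from $r(z)$. As the nearest point is unique, $0<\|z-z''\|^2-\|z-r(z)\|^2=4t_it_i'$.
\end{proof}

\subsection{Stability of the double}
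For a Nash function $\veps:\R^n\to\R$ define
$$
D_\veps:=\{(x,t)\in C\times\R^\ell:\ t_i^2+2\veps(x)t_i=h_i(x)\text{ for all $i$}\}.
$$
Note that $D_0=D$.

\begin{prop}[Perturbed double]\label{stable}
Let $\Omega$ be an open semialgebraic subset of $M\times M$ that contains $(x,x)$ for each $x\in\Qq$, and suppose that $\|x-x'\|<1$ for all $(x,x')\in\Omega$. There is a Nash function $\veps:\R^n\to(0,+\infty)$ such that:
\begin{itemize}
\item[(i)] Each $(x,t)\in D_\veps$ satisfies
\begin{equation}\label{near}
x\in C^\circ,\qquad(x,t)\in T,\qquad\big(x,\pi(r(x,t))\big)\in\Omega.
\end{equation}
\item[(ii)] $D_\veps$ is a Nash manifold and $r|_{D_\veps}:D_\veps\to D$ is a Nash diffeomorphism.
\end{itemize}
\end{prop}
\begin{proof}
We first choose $\veps$ so that $r$ is a local diffeomorphism on each $D_{\lambda\veps}$ with $0\leq\lambda\leq1$, and then we count preimages.

\step{1}{Choice of $\veps$.}
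We treat the value and the gradient of $\veps$ as free variables $e$ and $a$. Consider the closed semialgebraic set
$$
\Sigma:=\{(x,t,e,a)\in C\times\R^\ell\times\R\times\R^n:\ t_i^2+2et_i=h_i(x)\text{ for all $i$}\}.
$$
Call a point of $\Sigma$ {\em good} if it satisfies \eqref{near} and the linear map
\begin{equation}\label{linear}
(v,w)\mapsto\Big(d_{(x,t)}r(v,w),\ \big(2(t_i+e)w_i+2t_i\langle a,v\rangle-d_xh_i(v)\big)_{1\leq i\leq\ell}\Big)
\end{equation}
is injective on $T_xM\times\R^\ell$. The good points form an open semialgebraic subset of $\Sigma$. Every point of $\Sigma$ with $(e,a)=(0,0)$ is good. Indeed, in that case $(x,t)\in D$, so \eqref{near} holds. Moreover, by \eqref{tangent} the kernel of \eqref{linear} lies in $T_{(x,t)}D$, where $d_{(x,t)}r$ is the identity.

As $(t_i+e)^2=h_i(x)+e^2$ on $\Sigma$ and $C$ is closed, the projection $\Sigma\to\R^n\times\R\times\R^n$ that forgets $t$ is proper. Consequently, the image $\Gamma$ of the set of points that are not good is a closed semialgebraic set disjoint from $\R^n\times\{(0,0)\}$. The function $\delta(x):=\dist((x,0,0),\Gamma)$ is thus strictly positive, continuous and semialgebraic on $\R^n$ (put $\delta:=1$ if $\Gamma=\varnothing$). By (F1) we have $1/\delta\leq c(1+\|x\|^2)^p$ for some $c$ and $p$. Define
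$$
\veps(x):=\frac{1}{(p+2)\,c\,(1+\|x\|^2)^p}.
$$
Then $\|\nabla\veps\|\leq p\veps$, so $\veps+\|\nabla\veps\|<\delta$. It follows that
\begin{equation}\label{good}
\big(x,t,\lambda\veps(x),\lambda\nabla\veps(x)\big)\text{ is good whenever $\lambda\in[0,1]$ and $(x,t)\in D_{\lambda\veps}$.}
\end{equation}
The case $\lambda=1$ gives (i).

\step{2}{Counting preimages.}
Let $O:=T\cap(C^\circ\times\R^\ell)$ and consider the following Nash map between manifolds of dimension $d+\ell+1$:
\begin{align*}
\Phi:O\times\R&\to D\times\R^\ell\times\R,\\
(x,t,\lambda)&\mapsto\Big(r(x,t),\big(t_i^2+2\lambda\veps(x)t_i-h_i(x)\big)_{1\leq i\leq\ell},\lambda\Big).
\end{align*}
The set $E:=\{(x,t,\lambda):\ \lambda\in[0,1],\ (x,t)\in D_{\lambda\veps}\}$ is closed in $\R^{n+\ell+1}$, and by \eqref{good} it equals $\Phi^{-1}(D\times\{0\}\times[0,1])$. At a point of $E$, a vector in the kernel of $d\Phi$ has the form $(v,w,0)$, with $(v,w)$ in the kernel of \eqref{linear} for $e=\lambda\veps(x)$ and $a=\lambda\nabla\veps(x)$. By \eqref{good} this vector is zero. Hence $\Phi$ is a local diffeomorphism at each point of $E$. As $E$ is a full preimage under $\Phi$, the map
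$$
R:E\to D\times[0,1],\ (x,t,\lambda)\mapsto(r(x,t),\lambda)
$$
is a local homeomorphism.

The map $R$ is also proper. Indeed, if $r(x,t)$ stays bounded, then $x$ stays in a compact subset of $C$, because $\|x-\pi(r(x,t))\|<1$. The equations of $D_{\lambda\veps}$ then bound $t$. So preimages of compact sets are closed and bounded.

The number of points in a fiber of a proper local homeomorphism is finite and locally constant. Over $D\times\{0\}$ this number is $1$, since $D_0=D$ and $r|_D=\id_D$. Each segment $\{z\}\times[0,1]$ is connected, so $R$ is bijective. In particular, $r|_{D_\veps}:D_\veps\to D$ is bijective. Finally, $\Phi$ is a local diffeomorphism along $D_\veps\times\{1\}=\Phi^{-1}(D\times\{0\}\times\{1\})$. Thus $D_\veps$ is a Nash manifold and $r|_{D_\veps}$ is a local diffeomorphism, which proves (ii).
\end{proof}

\section{Folding the whole boundary at once}\label{s4}

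\begin{proof}[Proof of Theorem \ref{fold}]
The manifold $M$ and the divisor $Y$ fixed in \S\ref{envelope} satisfy (i) and (ii). We divide the rest of the proof into three steps.

\step{1}{An open embedding into the double.}
Extend $\eta$ to $\R^n$ by (F2), and let $\veps$ be the function that Proposition \ref{stable} provides for
$$
\Omega:=\Big\{(x,x')\in\bigcup_{A\in{\mathcal A}}(A\times A):\ \|x-x'\|<\min\{1,\eta(x)\}\Big\}.
$$
On the set $W':=\{x\in C:\ h_i(x)>-\veps(x)^2\text{ for all $i$}\}$, which contains $\Qq$, define
$$
\sigma(x):=\Big(x,\big(\sqrt{h_i(x)+\veps(x)^2}-\veps(x)\big)_{1\leq i\leq\ell}\Big)\in D_\veps.
$$
By \eqref{near} we have $W'\subset C^\circ$, so $W'$ is open in $M$. The map $\sigma$ is a Nash diffeomorphism onto the open subset $\{t_i+\veps(x)>0\text{ for all $i$}\}$ of $D_\veps$, with inverse $\pi$. Hence $\phi:=r\circ\sigma$ is a Nash diffeomorphism of $W'$ onto an open subset of $D$.

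The coordinate $t_i$ of $\sigma(x)$ has the sign of $h_i(x)$, so $\sigma(\Qq)=D_\veps\cap\{t_1\geq0,\ldots,t_\ell\geq0\}$. By Lemma \ref{signs} the bijection $r:D_\veps\to D$ preserves the sign of each $t_i$. Therefore
\begin{equation}\label{chamber}
\begin{split}
\phi(\Qq)&=D^+:=D\cap\{t_1\geq0,\ldots,t_\ell\geq0\},\\
\phi(\Int(\Qq))&=D\cap\{t_1>0,\ldots,t_\ell>0\},\\
\phi(\Qq\cap Y_i)&=D^+\cap\{t_i=0\}.
\end{split}
\end{equation}

\step{2}{The folding map.}
The set
$$
W:=\{x\in W':\ h_i(x)>-\tfrac12\veps(x)^2\text{ for all $i$}\}
$$
is an open semialgebraic neighborhood of $\Qq$ in $M$, and $\cl(W)\subset W'$ because $C$ is closed. Define the Nash map $f:=\pi\circ\phi|_{\cl(W)}:\cl(W)\to\Qq$, which is the map \eqref{formula}. By \eqref{near},
\begin{equation}\label{close}
(x,f(x))\in\Omega\quad\text{for all $x\in\cl(W)$.}
\end{equation}
In particular $\|f(x)-x\|<\eta(x)$ on $\Qq$. Also, $f$ is proper, because its domain is closed in $\R^n$ and it moves each point by less than $1$.

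The projection $\pi:D^+\to\Qq$ is a homeomorphism, with inverse $x\mapsto(x,\sqrt{h_1(x)},\ldots,\sqrt{h_\ell(x)})$, and this inverse is Nash on $\Int(\Qq)$. By \eqref{chamber}, $f$ restricts to a semialgebraic homeomorphism of $\Qq$ that maps each $\Qq\cap Y_i$ onto itself, and to a Nash diffeomorphism of $\Int(\Qq)$. This proves (iii).

\step{3}{The local form.}
Let $x\in\partial\Qq$. By \eqref{close}, the points $x$ and $f(x)$ belong to a common chart $(A,u)$, with $A\cap\Qq=\{u_1\geq0,\ldots,u_k\geq0\}$. By {\sc Step 2} they lie on the same components of $Y$. After renumbering, these are $Y_1,\ldots,Y_s$ with $1\leq s\leq k$. By \eqref{labels} there is a bounded open box $B\subset\R^{d-s}$ such that
$$
u(x),u(f(x))\in\{0\}\times B\quad\text{and}\quad\cl(B)\subset(0,+\infty)^{k-s}\times\R^{d-k}.
$$
On the compact set $K:=u^{-1}(\{0\}\times\cl(B))\subset\Qq$ we have $h_i=0$ for $i\leq s$ and $h_i>0$ for $i>s$. The map
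$$
\psi_0:=(h_1,\ldots,h_s,u_{s+1},\ldots,u_d)
$$
agrees with $u$ on $K$, so it is injective there. By Lemma \ref{equations}(i) it is a local diffeomorphism at each point of $K$. As $K$ is compact, $\psi_0$ is an open Nash embedding on an open semialgebraic neighborhood $V_0\subset A\cap N$ of $K$, on which we may assume $h_i>0$ for $i>s$. We restrict $\psi_0$ to $V_0$.

The set $D':=\{(x',t)\in D:\ x'\in V_0,\ t_i>0\text{ for $i>s$}\}$ is open in $D$, and
$$
\chi:D'\to\theta_s^{-1}(\psi_0(V_0)),\ (x',t)\mapsto(t_1,\ldots,t_s,u_{s+1}(x'),\ldots,u_d(x'))
$$
satisfies $\psi_0\circ\pi=\theta_s\circ\chi$. It is a Nash diffeomorphism, because one recovers $(x',t)$ from $y=\chi(x',t)$ by the formulas
$$
x'=\psi_0^{-1}(\theta_s(y)),\qquad t_i=y_i\ \text{ for $i\leq s$},\qquad t_i=\sqrt{h_i(x')}\ \text{ for $i>s$}.
$$
They also show that $\chi^{-1}(\{0\}\times\cl(B))\subset D^+\subset\phi(W)$. Thus the open sets $\chi(D'\cap\phi(W))$ and $\psi_0(V_0)$ both contain the compact set $\{0\}\times\cl(B)$. For $\kappa>0$ small they contain, respectively, the boxes
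$$
B_1:=(-\kappa,\kappa)^s\times B\quad\text{and}\quad B_2:=(-\kappa^2,\kappa^2)^s\times B.
$$
Put $U:=\phi^{-1}(\chi^{-1}(B_1))\subset W$ and $V:=\psi_0^{-1}(B_2)$. Both sets contain $x$, since $\phi(x)\in D'$, $\chi(\phi(x))=u(f(x))$ and $\psi_0(x)=u(x)$. The maps $\varphi_0:=\chi\circ\phi:U\to B_1$ and $\psi_0:V\to B_2$ are Nash diffeomorphisms, and $\psi_0\circ f=\theta_s\circ\varphi_0$ on $U$. As $\theta_s(B_1)\subset B_2$, we have $f(U)\subset V$.

It remains to stretch the boxes onto $\R^d$. The Nash diffeomorphisms
$$
\alpha:(-\kappa,\kappa)\to\R,\ \tau\mapsto\frac{\tau}{\sqrt[4]{\kappa^4-\tau^4}},\qquad
\beta:(-\kappa^2,\kappa^2)\to\R,\ \tau\mapsto\frac{\tau}{\sqrt{\kappa^4-\tau^2}}
$$
satisfy $\beta(\tau^2)=\alpha(\tau)^2$. Choose a Nash diffeomorphism $\gamma:B\to\R^{d-s}$ and define
$$
\varphi:=(\alpha\times\cdots\times\alpha\times\gamma)\circ\varphi_0:U\to\R^d,\qquad
\psi:=(\beta\times\cdots\times\beta\times\gamma)\circ\psi_0:V\to\R^d.
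$$
Then $\psi\circ f\circ\varphi^{-1}=\theta_s$, and the proof is complete.
\end{proof}

\begin{remark}\label{double}
{\sc Step 1} gives a Nash diffeomorphism from a neighborhood of $\Qq$ in $M$ onto a neighborhood of $D^+$ in $D$ that carries $\Qq$ onto $D^+$. So the same argument shows that the Nash double is a Nash manifold containing a Nash diffeomorphic copy of $\Qq$ together with a neighborhood. This is the main assertion of \cite[Thm.4.4]{cf}, where it is proved by induction on the components of $Y$.
\end{remark}

\end{document}
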